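\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Cs}{{\mathbb C}^{*}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ord}{{\rm ord}}
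\newcommand{\len}{{\rm len}}

\begin{document}

\title{Difference operators of Sklyanin and Hecke type\\ at arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains and Ruijsenaars characterized the difference operators in the representation $\cD(\mu)$ of the Sklyanin algebra $\cS_\eta$ by simple poles and residue relations, assuming that the shift $\eta$ is not a torsion point. We remove this assumption. For torsion $\eta$ the coefficients have poles of unbounded order, and the residue relations must be imposed on weighted moments of the coefficients. The number of moments required is shown to grow linearly with the order of the operator. We then solve the corresponding problem for double affine Hecke algebras of any rank (locally, in the elliptic case), with no restriction on either the shift or the couplings. The resulting conditions involve products of explicit $2\times2$ matrices. For generic parameters they reduce to those of Ginzburg, Kapranov and Vasserot.
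\end{abstract}

\tableofcontents

\section{Introduction}

The Sklyanin algebra $\cS_\eta$~\cite{Skl82,Skl83} is a quadratic algebra on four generators, whose structure constants are elliptic functions of $\eta$ with respect to a lattice
\be
\Lambda=\Z+\tau\Z,\qquad \im\tau>0.
\ee
Sklyanin realized it by analytic difference operators (A$\De$Os). In the form found by Rains~\cite{Rai06} (cf.~also~\cite{Ros04}), the span of the generators consists of the operators
\be\label{Af}
A(f)=f(z)T+f(-z)T^{-1},\qquad T\equiv\exp(\eta\partial_z),\qquad \eta\in\Cs.
\ee
Here $f$ ranges over the space $V_1(\mu)$, $\mu\in\Cs$, of meromorphic functions with $f(z+1)=f(z)$ and $f(z+\tau)=\mu f(z)$ whose poles are simple and lie in $\Lambda/2$. We write $\cD(\mu)$ for the unital algebra generated by the $A(f)$. (For $\eta\in\Lambda/2$ it represents the algebra $Q_\eta$ of~\cite[Appendix~B]{RR13} instead of $\cS_\eta$.)

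Our subject is the problem of deciding from the coefficients of a finite sum
\be\label{Agen}
A=\sum_{j\in\Z}c_j(z)T^j
\ee
whether it belongs to $\cD(\mu)$. Rains and Ruijsenaars~\cite[Theorem~3.7]{RR13} solved this problem for $\eta\notin\Q\Lambda$. Apart from quasi-periodicity and a reflection symmetry, their conditions say that all poles are simple and lie at points $x$ with $x+\ell\eta\in\Lambda/2$ for some $\ell\in\Z$, and that a prescribed linear combination of the residues of $c_j$ and $c_{2\ell-j}$ at such a point vanishes. On the dense set $\Q\Lambda$ this description breaks down, since the poles collide and their orders are unbounded on $\cD(\mu)$.

Our first main result is a characterization valid for all $\eta,\mu\in\Cs$. Define an integer $N\ge0$ by
\be\label{defN}
N\Z=\{m\in\Z\mid 2m\eta\in\Lambda\},
\ee
so that $N=0$ is the case treated in~\cite{RR13}. To a class $r\in\Z/2N\Z$ and an integer $p\ge0$ we attach the moment
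\be\label{mom}
M_{r,p}(x;u)\equiv u^p\sum_{j\in r}j^p\,\gamma_j(x)\,c_j(x+u),
\ee
where $\gamma_j(x)$ is the power of $\mu$ given by~\eqref{gam}. We prove that the criterion of Rains and Ruijsenaars holds for every $\eta$, once it is applied to the moments instead of the coefficients: whenever $x+\ell\eta\in\Lambda/2$, each $M_{r,p}$ must have at most a simple pole at $u=0$, with residue opposite to that of $M_{2\ell-r,p}$.

The same problem arises in several variables, where coupling parameters enter as well. Ginzburg, Kapranov and Vasserot~\cite{GKV97} described Cherednik's double affine Hecke algebras by zeros and residues. Variants and extensions are due to Baranovsky, Evens and Ginzburg~\cite{BEG00}, to Grantcharov~\cite{Gra26} for type $C^\vee C_n$, and to Klyuev~\cite{Kly26} for quantized Coulomb branches. These descriptions involve simple poles only, and they concern parameters that are formal or generic enough to keep the prescribed zeros away from the poles. Our second main result is a description for every affine Weyl group that needs neither restriction. In the usual notation, it allows $q$ to be a root of unity, $t$ to be a power of $q$, or both at once.

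The closest earlier work on torsion shifts is by Rains. In~\cite{Rai16} he showed that spaces of operators generalizing those of~\cite{RR13} form flat families. In~\cite{Rai20} he constructed elliptic double affine Hecke algebras, using generators precisely because the residue conditions lose their meaning for torsion $q$. Section~6 of~\cite{Rai20} relates the torsion case to an algebra with zero shift on an isogenous variety. It is also pointed out there, for the algebra without couplings, that this can in principle be used to obtain degenerate residue conditions, and that the question reduces to subsystems of type $\tilde A_1$. For zero shift and no couplings, the local structure is familiar from the affine blow-ups of Bezrukavnikov, Finkelberg and Mirkovi\'c~\cite{BFM05}, and in dual form from the small torus conditions of Lam, Schilling and Shimozono~\cite{LSS10}. The local content of our moment conditions should be viewed as an explicit counterpart of these results. We know of no earlier description that covers arbitrary collisions of zeros with poles, for which moments no longer suffice.

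The paper is arranged as follows. Section~2 recalls the facts we use from~\cite{RR13} and contains an interpolation lemma. In Section~3 we obtain the characterization of $\cD(\mu)$, cf.~Theorem~\ref{main}. For $N>0$ and shifts $|j|\le k$ only the moments with $p\le\lceil k/N\rceil$ are needed, and Proposition~\ref{sharp} shows that for large $k$ this range is optimal up to a constant factor.

Section~4 deals with Hecke algebras. After defining them in Subsection~4.1, we attach a sequence of $2\times2$ matrices to each divisor in Subsection~4.2. The characterization is Theorem~\ref{hecke} in Subsection~4.3, where we also recover the moment conditions and those of~\cite{GKV97}. In the elliptic case this theorem is local; we make no claim about generators for global sections in higher rank. Appendix~A contains the proof of one of the lemmas.

\section{Preliminaries}

Throughout Sections~2 and~3 we fix $\eta,\mu\in\Cs$. Let $\theta(z)=\theta_1(z|\tau)$ be the odd Jacobi theta function, whose zeros are simple and form the lattice $\Lambda$. For $k\ge0$ we set
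\be
P_k(z)\equiv\prod_{\ell=0}^{k-1}\theta(2z+2\ell\eta).
\ee
We denote by $V_k(\mu)$ the space of meromorphic functions $g$ such that $gP_k$ is entire, $g(z+1)=g(z)$ and $g(z+\tau)=\mu^kg(z)$. In particular, $V_0(\mu)=\C$.

Let $\cV_k(\mu)$ be the span of the $k$-fold products of the operators~\eqref{Af}, with $\cV_0(\mu)=\C$. Its elements have the form
\be\label{Ak}
A=\sum_{m=0}^kc_{k-2m}(z)T^{k-2m}.
\ee
The next statement combines Proposition~2.1 and Lemmas~3.3--3.5 of~\cite{RR13}, where the pertinent assertions are proved for all nonzero $\eta$.

\begin{proposition}[Rains and Ruijsenaars]\label{RR}
For $k\ge1$ the space $V_k(\mu)$ has dimension $4k$, and $A\mapsto c_k$ maps $\cV_k(\mu)$ onto $V_k(\mu)$. For $k\ge2$ one has $\cV_{k-2}(\mu)\subset\cV_k(\mu)$.
\end{proposition}

Next, we introduce
\be
\cP\equiv\Lambda/2+\Z\eta,\qquad L(x)\equiv\{\ell\in\Z\mid x+\ell\eta\in\Lambda/2\},\quad x\in\cP.
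\ee
By~\eqref{defN}, the set $L(x)$ is a coset of $N\Z$. Hence each $x\in\cP$ determines an involution
\be
r\mapsto\bar r\equiv2\ell-r,\qquad \ell\in L(x),
\ee
of $\Z/2N\Z$ that does not depend on the choice of $\ell$. We have $\bar r=r$ if and only if $r\subset L(x)$; otherwise $r$ is disjoint from $L(x)$. For $N=0$ every class consists of a single integer.

We fix a logarithm of $\mu$, so that real powers of $\mu$ are defined. The weights in~\eqref{mom} are then given by
\be\label{gam}
\gamma_j(x)\equiv\mu^{-j\xi(x)-j^2\xi(\eta)/2},\qquad \xi(z)\equiv\im z/\im\tau.
\ee

The following lemma recovers a single coefficient from a set of moments. In view of its later use, we state it for any field with a discrete valuation ring $\cO\supset\C$ and uniformizer $u$. The elements of $\cO$ are called \emph{regular}. A matrix, or a formal power series in an indeterminate $y$, is called regular when all of its entries or coefficients are.

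\begin{lemma}\label{interp}
Let $(a_j)$ and $(b_j)$ be families of field elements indexed by real numbers, let $k\in\R$, and let $n\ge0$ be an integer. Assume that $a_j\ne0$ for at most $n$ indices $j\ne k$, and that $b_j\ne0$ for at most $n$ indices. Put
\be
M_p=u^p\sum_jj^pa_j,\qquad M'_p=u^p\sum_jj^pb_j.
\ee
If $uM_p$ and $uM'_p$ are regular for $0\le p<n$, and $M_n+M'_n$ is regular, then $u^na_k$ is regular.
\end{lemma}
\begin{proof}
Choose monic polynomials $\alpha(t)=\sum_p\alpha_pt^p$ and $\beta(t)=\sum_p\beta_pt^p$ of degree $n$ such that $\alpha(k)\ne0$, $\alpha(j)a_j=0$ for $j\ne k$, and $\beta(j)b_j=0$ for all $j$. Then
\be
\alpha(k)u^na_k=u^n\sum_j\big(\alpha(j)a_j+\beta(j)b_j\big)
=M_n+M'_n+\sum_{p<n}u^{n-p}(\alpha_pM_p+\beta_pM'_p),
\ee
and the right-hand side is regular.
\end{proof}

\section{A$\De$Os of Sklyanin type with arbitrary shift}

An A$\De$O~\eqref{Agen} with meromorphic coefficients will be said to be of \emph{Sklyanin type} when it has the following three properties.

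\medskip\noindent
(i) For all $j\in\Z$ we have
\be
c_j(z+1)=c_j(z),\qquad c_j(z+\tau)=\mu^jc_j(z),\qquad c_j(-z)=c_{-j}(z).
\ee

\noindent
(ii) The coefficients have no poles outside $\cP$.

\medskip\noindent
(iii) For all $x\in\cP$, $r\in\Z/2N\Z$ and $p\ge0$, the functions
\be\label{iii}
uM_{r,p}(x;u),\qquad M_{r,p}(x;u)+M_{\bar r,p}(x;u)
\ee
are regular at $u=0$.

\medskip
For $N=0$ this agrees with the notion introduced in~\cite{RR13}. Indeed, the case $p=0$ of (iii) then says that the poles are simple and that
\be
{\rm Res}_{z=x}\,c_j=-\mu^{2(j-\ell)\xi(x+\ell\eta)}\,{\rm Res}_{z=x}\,c_{2\ell-j},\qquad \ell\in L(x),
\ee
after which the cases $p>0$ are automatic. Note also that (i) makes $\gamma_j(x)c_j(x+u)$ a $\Lambda$-periodic function of $x$. For $N>0$ it therefore suffices to test (iii) at the $4N$ points of $\cP/\Lambda$.

We first show that the three properties are stable under right multiplication by a generator.

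\begin{lemma}\label{stable}
If $A$ is of Sklyanin type and $f\in V_1(\mu)$, then $AA(f)$ is of Sklyanin type.
\end{lemma}
\begin{proof}
The coefficients of $AA(f)$ read
\be\label{cprime}
c'_j(z)=c_{j-1}(z)f(z+(j-1)\eta)+c_{j+1}(z)f(-z-(j+1)\eta).
\ee
From this (i) and (ii) are immediate. To prove (iii), fix $x\in\cP$ and collect the moments of $A$ in the formal series
\be
S_r\equiv\sum_{p\ge0}M_{r,p}(x;u)\frac{y^p}{p!}=\sum_{j\in r}e^{juy}\gamma_j(x)c_j(x+u).
\ee
By assumption, $uS_r$ and $S_r+S_{\bar r}$ are regular. We must prove the same for the series $S'_r$ belonging to $AA(f)$.

The function $F(v;u)\equiv\mu^{-\xi(v)-\xi(\eta)/2}f(v+u)$ is $\Lambda$-periodic in $v$. Setting $x_j=x+j\eta$, we obtain from~\eqref{gam}
\be\label{gF}
\frac{\gamma_{j\pm1}(x)}{\gamma_j(x)}f(\pm(x_j+u))=F(\pm x_j;\pm u).
\ee
Modulo $\Lambda$, the point $x_{j+2N}$ is congruent to $x_j$, and $x_{2\ell-j}$ is congruent to $-x_j$ for $\ell\in L(x)$. Thus we may define
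\be
\psi_s(u)\equiv e^{uy}F(x_j;u),\qquad j\in s\in\Z/2N\Z,
\ee
and for $j\in\bar s$ we have $e^{-uy}F(-x_j;-u)=\psi_s(-u)$. Since the involution sends $\bar r-1$ to $r+1$, equations~\eqref{cprime} and~\eqref{gF} yield
\be
S'_r=\psi_{r-1}(u)S_{r-1}+\psi_{\bar r-1}(-u)S_{r+1},
\ee
and hence
\be\label{Us}
S'_r+S'_{\bar r}=U_{r-1}+U_{\bar r-1},\qquad U_s\equiv\psi_s(u)S_s+\psi_s(-u)S_{\bar s}.
\ee
It remains to show that for every $s$ both summands of $U_s$ have at most simple poles, and that $U_s$ is regular.

If $s\ne\bar s$, then $x_j\notin\Lambda/2$ for $j\in s$, so $\psi_s$ is regular. The summands therefore have at most simple poles, and
\be
U_s=\psi_s(-u)(S_s+S_{\bar s})+\frac{\psi_s(u)-\psi_s(-u)}{u}\,uS_s
\ee
is regular. If $s=\bar s$, then $S_s$ is regular, while $\psi_s$ has at most a simple pole. This pole cancels in $U_s=(\psi_s(u)+\psi_s(-u))S_s$.
\end{proof}

Next, we bound the poles of the leading coefficient. Let us put
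\be
p(k)\equiv\lceil k/N\rceil\quad(N>0),\qquad p(k)\equiv1\quad(N=0).
\ee

\begin{lemma}\label{lead}
Let $A$ be of the form~\eqref{Ak} with $k\ge0$. Assume that $A$ satisfies (i) and (ii), and that it satisfies (iii) for $p\le p(k)$. Then $c_k\in V_k(\mu)$.
\end{lemma}
\begin{proof}
Fix $x\in\cP$. The order of vanishing of $P_k$ at $x$ equals
\be
n=\#\big(L(x)\cap\{0,\ldots,k-1\}\big)\le p(k),
\ee
so we have to show that $u^nc_k(x+u)$ is regular. Let $r$ be the class of $k$. For $N>0$ it has $\lfloor k/N\rfloor$ members in $[-k,k)$, and this number is at most $n$, because $L(x)$ is a coset of $N\Z$. For $N=0$ it has none. Put $a_j=\gamma_j(x)c_j(x+u)$ for $j\in r$, and $a_j=0$ otherwise.

If $k\in L(x)$, then $r=\bar r$, so the moments $M_{r,p}$ with $p\le n$ are regular. Lemma~\ref{interp} now applies with all $b_j$ equal to zero.

If $k\notin L(x)$, the members of $\bar r$ in $[-k,k]$ are the integers $2\ell-k$ with $\ell\in L(x)$ and $0\le\ell\le k-1$. There are $n$ of these. Thus Lemma~\ref{interp} applies with $b_j=\gamma_j(x)c_j(x+u)$ for $j\in\bar r$, and $b_j=0$ otherwise.
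\end{proof}

The two lemmas lead to our first main result.

\begin{theorem}\label{main}
Let $\eta,\mu\in\Cs$. An A$\De$O belongs to $\cD(\mu)$ if and only if it has the properties (i)--(iii). More precisely, for an A$\De$O $A$ of the form~\eqref{Ak} the following are equivalent:

\noindent
(a) $A\in\cV_k(\mu)$;

\noindent
(b) $A$ is of Sklyanin type;

\noindent
(c) $A$ satisfies (i) and (ii), and it satisfies (iii) for $p\le p(k)$.
\end{theorem}
\begin{proof}
The identity operator is of Sklyanin type and the conditions are linear. Hence (a) implies (b) by Lemma~\ref{stable}. Clearly (b) implies (c).

We deduce (a) from (c) by induction on $k$. By Lemma~\ref{lead} and Proposition~\ref{RR} there is $B\in\cV_k(\mu)$ with the same coefficient of $T^k$ as $A$. (For $k=0$ we take the constant $B=c_0$.) Both operators satisfy (i), so their coefficients of $T^{-k}$ agree as well. For $k\le1$ this gives $A=B$. For $k\ge2$ the difference $A-B$ has the form~\eqref{Ak} and satisfies (c), with $k$ replaced by $k-2$. Thus $A-B\in\cV_{k-2}(\mu)\subset\cV_k(\mu)$.

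Finally, none of the conditions links coefficients whose indices have different parity. So an A$\De$O is of Sklyanin type exactly when its parts with even and with odd $j$ are. Since $\cD(\mu)$ is the sum of the spaces $\cV_k(\mu)$, the first assertion follows.
\end{proof}

To illustrate the theorem, take $k=2$, which is the case of the van Diejen operators~\cite{vDie94,RR13}, and let $2\eta\in\Lambda$. Then $N=1$ and $\cP=\Lambda/2$. With $a_j=\gamma_j(x)c_j(x+u)$, property (iii) amounts to regularity of
\be
a_2+a_0+a_{-2},\qquad u(a_2-a_{-2}),\qquad u^2(a_2+a_{-2}).
\ee

One may ask whether the higher moments become superfluous once the orders of the poles are prescribed. Such a prescription is provided by~\cite[Theorem~3.9]{RR13}: for $A\in\cV_k(\mu)$ the functions
\be\label{bounds}
c_{k-2m}(z)\prod_{\substack{\ell=-m\\ \ell\ne k-2m}}^{k-m}\theta(2z+2\ell\eta),\qquad m=0,\ldots,k,
\ee
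are entire. The answer is negative for every torsion shift.

\begin{proposition}\label{sharp}
Let $N>0$, and let $k\ge1$ and $p_0\ge0$ be integers with
\be\label{ineq}
4N(p_0+1)(k+N)<k^2-2k-1.
\ee
Then there is an A$\De$O~\eqref{Ak} outside $\cD(\mu)$ that satisfies (i) and (ii), satisfies (iii) for all $p\le p_0$, and for which the functions~\eqref{bounds} are entire.
\end{proposition}
\begin{proof}
Let $\cW$ be the space of A$\De$Os~\eqref{Ak} that satisfy (i) and make~\eqref{bounds} entire. They satisfy (ii) as well. Each of the $\lceil k/2\rceil$ coefficients with positive index can be chosen freely among the sections of a line bundle of degree $4k$ on $\C/\Lambda$. Hence $\dim\cW\ge2k^2$.

The coefficients of an element of $\cW$ have poles of order at most $\lceil(k+1)/N\rceil\le(k+N)/N$. For fixed $x$, $r$ and $p$, regularity of~\eqref{iii} therefore imposes at most $(k+N)/N$ linear conditions. There are $4N$ points $x$ modulo $\Lambda$, and $N$ classes $r$ with the parity of $k$. The subspace of $\cW$ on which (iii) holds for $p\le p_0$ thus has dimension at least
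\be
2k^2-4N(p_0+1)(k+N)>(k+1)^2.
\ee

On the other hand, Theorem~\ref{main} gives $\cW\cap\cD(\mu)\subset\cV_k(\mu)$. It also shows that for $k\ge2$ the kernel of the map in Proposition~\ref{RR} equals $\cV_{k-2}(\mu)$. Hence $\dim\cV_k(\mu)=(k+1)^2$ by induction, and the assertion follows.
\end{proof}

As $k\to\infty$, then, one must go at least as far as $p\sim k/4N$, whereas $p\le\lceil k/N\rceil$ is always enough.

\section{Operators of Hecke type}

\subsection{The algebras $\cH$}

Let $W$ be an affine Weyl group acting on a Euclidean space $\E$, with open fundamental alcove $C$ and simple reflections $s_i$. The reflecting hyperplanes will be called walls. We use the following standard facts~\cite[Chapters~4 and~5]{Hum90}. The group $W$ permutes the alcoves simply transitively. The gallery defined by a reduced word for $w$ crosses each wall separating $C$ from $wC$ once, and no other wall. If $\rho$ is the reflection in such a wall, then $\len(\rho w)<\len(w)$.

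Let $X$ be a complex vector space, an algebraic torus or an abelian variety, with Lie algebra $\E\otimes\C$. We assume that $W$ acts on $X$, each $w$ acting by a group automorphism followed by a translation, with differential equal to the linear part of $w$. The action need not be faithful, and this is how torsion shifts are included. For a wall $H$, let $X_H$ be the connected subgroup of $X$ whose Lie algebra is the complexified direction of $H$. (It is the identity component of the subgroup fixed by the corresponding automorphism.) A translate of $X_H$ is said to be \emph{parallel} to $H$.

Put $K=\C(X)$ and ${}^wg=g\circ w^{-1}$. The twisted group algebra $K[W]$ has $K$-basis $W$ and relations $wg={}^wg\,w$. We fix a nonempty $W$-stable subset $\Omega\subset X$, and denote by $R$ the ring of functions in $K$ that are regular at all points of $\Omega$. From now on, a \emph{divisor} is an irreducible hypersurface of $X$ that meets $\Omega$. Since $X$ is smooth, $R$ consists of the functions having no pole along any divisor.

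The couplings are encoded in functions $f_i\in K^*$, subject to two requirements.

\medskip\noindent
(H1) Each divisor along which $f_i$ has a zero or a pole is parallel to the wall of $s_i$. In the case of a pole, the pole is simple and the divisor is fixed pointwise by $s_i$.

\medskip\noindent
(H2) Let $\E_i$ be the half-space that contains $C$ and is bounded by the wall of $s_i$. If $w\E_i=\E_j$, then ${}^wf_i/f_j$ is a unit of $R$.

\medskip
The zeros of the $f_i$ are otherwise arbitrary in position and multiplicity. We define $\cH\subset K[W]$ as the subalgebra generated by $R$ and the elements
\be
D_i\equiv f_i\,(s_i-1).
\ee

When $X=\Omega$ is a torus and
\be\label{DL}
f_i=\frac{1-t_ie^{\alpha_i}}{1-e^{\alpha_i}},
\ee
with $\alpha_i$ the simple affine roots, the elements $t_i^{1/2}+t_i^{-1/2}D_i$ are the Demazure--Lusztig operators. Then $\cH$ is Cherednik's double affine Hecke algebra for the non-extended group $W$~\cite{Che05}, with arbitrary $q,t_i\in\Cs$. (As usual, $t_i=t_j$ when $s_i$ and $s_j$ are conjugate.) The Noumi operators yield the algebra of type $C^\vee C_n$~\cite{Sah99} in the same way. When $X$ is an abelian variety and $\Omega$ is a $W$-orbit, we obtain the localizations of the untwisted elliptic algebras of~\cite{Rai20}.

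In order to treat $\cH$ and the associated difference operators together, we fix a point $\la_0$ in the closure of $C$ and put $\Pi=W\la_0$. The finite sums
\be\label{Ala}
A=\sum_{\la\in\Pi}c_\la[\la],\qquad c_\la\in K,
\ee
form a left $K[W]$-module, with $w\cdot c[\la]={}^wc\,[w\la]$. We shall describe the subset $\cH[\la_0]$. For $\la_0\in C$ it is a copy of $\cH$. When $\la_0$ is a special vertex, its stabilizer $W_0$ is the finite Weyl group, and $\Pi$ can be identified with the translation lattice. Then $\cH[\la_0]$ consists of the difference operators by which $\cH$ acts on $W_0$-invariant functions, and its $W_0$-invariant elements form the spherical algebra.

\subsection{The matrices attached to a divisor}

Fix a divisor $Y$. In this subsection, `regular' refers to its local ring in $K$. We choose a full class of parallel walls such that $Y$ is parallel to no wall outside this class. We number these walls consecutively as $H_m$, $m\in\Z$, with $C$ between $H_0$ and $H_1$, and write $\rho_m$ for the reflection in $H_m$. For $\la\in\E$ we put $h(\la)=m$ when $\la\in H_m$, and $h(\la)=m+1/2$ when $\la$ lies strictly between $H_m$ and $H_{m+1}$. The words `above' and `below' refer to $h$. Note that $h(\rho_m\la)=2m-h(\la)$.

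Consider two adjacent alcoves $wC$ and $ws_iC$. By (H1), the integer $\ord_Y({}^wf_i)$ is at least $-1$, and it vanishes unless the wall between them is some $H_m$. In that case (H2) shows that it depends only on $m$ and on the side of $H_m$ containing $wC$. Hence we can define
\be\label{dm}
\ord_Y({}^wf_i)=\begin{cases}d_m^+,& wC\text{ below }H_m,\\ d_m^-,& wC\text{ above }H_m.\end{cases}
\ee

Let $L$ be the set of $m$ for which $d_m^+$ or $d_m^-$ equals $-1$. The corresponding walls will be called \emph{polar}. For $\ell\in L$ the reflection $\rho_\ell$ fixes $Y$ pointwise, so it preserves $\ord_Y$. This gives
\be\label{dsym}
d^\pm_{2\ell-m}=d_m^\mp,\qquad \ell\in L,\quad m\in\Z.
\ee
In particular, $d_\ell^+=d_\ell^-=-1$, and $L$ is stable under $m\mapsto2\ell-m$. Thus $L$ is empty, a single integer, or an infinite arithmetic progression. We denote the group generated by the $\rho_\ell$, $\ell\in L$, by $W_Y$.

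All of these reflections induce the same involution $\sigma$ of $X$, since the product of two of them acts by a translation that has a fixed point. This involution fixes $Y$ pointwise and acts by $-1$ in the normal direction. Replacing a uniformizer $u$ along $Y$ by $u-{}^\sigma u$, we may therefore assume
\be\label{sig}
{}^\sigma u=-u,\qquad ({}^\sigma g-g)/u\ \text{ is regular for regular }g.
\ee
If $L$ is empty, $u$ can be any uniformizer.

The polar walls cut $\E$ into regions, whose closures we call \emph{cells}. We number the cells consecutively from below to above, with $C$ contained in cell $0$. Each cell contains exactly one point of every $W_Y$-orbit. The reflection in the wall between cells $\kappa$ and $\kappa+1$ sends cell $\kappa'$ to cell $2\kappa+1-\kappa'$, so it interchanges even and odd cells.

We now attach two $2\times2$ matrices to each $H_m$. For $m\notin L$ we set
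\begin{align}
B_m^-&=\diag(1,u^{d_m^-}),& B_m^+&=\diag(u^{d_m^+},1),&& H_m\text{ in an even cell},\label{Be}\\
B_m^-&=\diag((-u)^{d_m^-},1),& B_m^+&=\diag(1,(-u)^{d_m^+}),&& H_m\text{ in an odd cell}.\label{Bo}
\end{align}
For $m\in L$ we set
\be\label{Bp}
B_m^\pm=\begin{cases}1\mp uy\,e_{12},&\text{if the cell just below }H_m\text{ is even},\\ 1\mp uy\,e_{21},&\text{if the cell just below }H_m\text{ is odd}.\end{cases}
\ee
Here $e_{12}$ and $e_{21}$ are matrix units, and $y$ is an indeterminate fixed by $W$. We then define $\Psi_h$, $h\in\Z/2$, by the recursion
\be\label{Psi}
\Psi_{1/2}=1,\qquad \Psi_m=\Psi_{m-1/2}B_m^-=\Psi_{m+1/2}B_m^+,\qquad m\in\Z,
\ee
where $\Z/2$ stands for the set of integers and half-integers. We write $\Psi(\la)\equiv\Psi_{h(\la)}$, and $\Psi(wC)$ for the constant value of this function on an alcove. The entries of these matrices lie in $\Z[u,u^{-1},y]$, and we have
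\be\label{Gm}
\Psi_{m+1/2}=\Psi_{m-1/2}G_m,\qquad G_m\equiv B_m^-(B_m^+)^{-1}.
\ee

Numbering the walls in the opposite direction replaces $y$ by $-y$ in $\Psi(\la)$ and interchanges the two basis vectors. The choice of direction is therefore immaterial.

The following properties can be read off from~\eqref{dsym}--\eqref{Bp}.

\medskip\noindent
(A1) The $B_m^\pm$ are regular, and ${}^\sigma B_m^\pm=B^\mp_{2\ell-m}$ for $\ell\in L$.

\smallskip\noindent
(A2) For $m\notin L$, the matrices $u^{d_m^+}G_m$ and $u^{d_m^-}G_m^{-1}$ are regular.

\smallskip\noindent
(A3) For $m\in L$, the matrices $(G_m^{\pm1}-1)/u$ are regular.

\medskip
More generally, we call a family $B_m^\pm$ of invertible square matrices of a fixed size over $K[[y]]$ \emph{admissible} when it satisfies (A1)--(A3). The proof of the next lemma pairs operators with functions on $W$, in the manner of Kostant and Kumar~\cite{KK86}.

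\begin{lemma}\label{nec}
Let $\Psi$ be obtained via~\eqref{Psi} from an admissible family. Let $g(\la)$, $\la\in\Pi$, be regular matrices with $g(v\la)={}^vg(\la)$ for all $v\in W_Y$. If the element~\eqref{Ala} belongs to $\cH[\la_0]$, then $\sum_\la c_\la\Psi(\la)g(\la)$ is regular.
\end{lemma}
\begin{proof}
For $\la$ in the closure of $wC$, the matrix $B(w,\la)\equiv\Psi(wC)^{-1}\Psi(\la)$ equals $1$ or one of the $B_m^\pm$. By (A1) it is regular and satisfies
\be\label{equi}
B(vw,v\la)={}^vB(w,\la),\qquad v\in W_Y.
\ee
Let $\cG$ be the set of functions $\varphi$ from $W$ to the regular matrices such that $\varphi(vw)={}^v\varphi(w)$ for $v\in W_Y$. For $D=\sum_wa_ww\in K[W]$ we put
\be
\langle D,\varphi\rangle\equiv\sum_wa_w\Psi(wC)\varphi(w).
\ee
We claim that this is regular for all $D\in\cH$ and $\varphi\in\cG$.

The claim is clear for $D=1$. For $a\in R$ we have $\langle Da,\varphi\rangle=\langle D,\varphi'\rangle$, where $\varphi'(w)={}^wa\,\varphi(w)$ defines an element of $\cG$. Likewise, $\langle DD_i,\varphi\rangle=\langle D,\varphi''\rangle$, where
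\be\label{phipp}
\varphi''(w)={}^wf_i\,\big(\Gamma(w)\varphi(ws_i)-\varphi(w)\big),\qquad \Gamma(w)\equiv\Psi(wC)^{-1}\Psi(ws_iC).
\ee
By induction on the length of a word in the generators, it suffices to prove $\varphi''\in\cG$.

Taking $\la$ on the common face of the two alcoves, we get $\Gamma(w)=B(w,\la)B(ws_i,\la)^{-1}$. Hence~\eqref{equi} gives $\varphi''(vw)={}^v\varphi''(w)$. As to regularity, there are three cases. If the wall between $wC$ and $ws_iC$ is none of the $H_m$, then $\Gamma(w)=1$ and ${}^wf_i$ is regular. If it is $H_m$, then $\Gamma(w)$ equals $G_m$ or $G_m^{-1}$, according as $wC$ lies below or above $H_m$. For $m\notin L$, both ${}^wf_i$ and ${}^wf_i\,\Gamma(w)$ are then regular, by~\eqref{dm} and (A2). For $m\in L$ we have $ws_i=\rho_mw$, so that $\varphi(ws_i)={}^\sigma\varphi(w)$. By~\eqref{sig} and (A3), the bracket in~\eqref{phipp} is then divisible by $u$, which cancels the simple pole of ${}^wf_i$. This proves the claim.

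Finally, let $A=D[\la_0]$ with $D\in\cH$. The function $\varphi(w)=B(w,w\la_0)g(w\la_0)$ belongs to $\cG$, and $\langle D,\varphi\rangle$ is the sum in the lemma.
\end{proof}

For the converse we need a notion of leading term. For $\la\in\Pi$ we set
\be
\len(\la)\equiv\min\{\len(w)\mid w\la_0=\la\},
\ee
\be\label{delta}
\delta(\la)\equiv\sum_{1/2<m<h(\la)}d_m^++\sum_{h(\la)<m<1/2}d_m^-.
\ee

\begin{lemma}\label{cells}
Let $\la\in\Pi$ with $h(\la)\ge1/2$, and let $n$ be the number of $m\in L$ with $1/2<m<h(\la)$. Assume that $\la'\in W_Y\la$ satisfies $\la'\ne\la$ and $\len(\la')\le\len(\la)$. Then every cell containing $\la'$ has its number in $\{-n,\ldots,n-1\}$.
\end{lemma}
\begin{proof}
Let $\la^{(\kappa)}$ be the point of $W_Y\la$ in cell $\kappa$, so that $\la=\la^{(n)}$. Consider two cells with $|\kappa'|=|\kappa|+1$. Since $\kappa+\kappa'$ is odd, they are interchanged by the reflection $\rho$ in a polar wall, and cell $0$ lies on the same side of this wall as cell $\kappa$. If $\la^{(\kappa')}$ lies on the wall, it equals $\la^{(\kappa)}$. If not, take a shortest $w$ with $w\la_0=\la^{(\kappa')}$. The wall then separates $C$ from $wC$, so
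\be
\len(\la^{(\kappa)})\le\len(\rho w)<\len(\la^{(\kappa')}).
\ee
Iterating this, we find that for $|\kappa'|>n$ either $\la^{(\kappa')}=\la$ or $\len(\la^{(\kappa')})>\len(\la)$. Hence $\la'$ lies neither in such a cell nor in cell $n$.
\end{proof}

\begin{lemma}\label{top}
Let $\Psi$ be given by~\eqref{Be}--\eqref{Psi}. Let $\la$ have maximal length in the support of~\eqref{Ala}, and assume that $\sum_{\la'\in W_Y\la}c_{\la'}\Psi(\la')$ is regular. Then $\ord_Y(c_\la)\ge\delta(\la)$.
\end{lemma}

The proof is given in Appendix~A. It isolates $c_\la$ by extracting one coefficient from an ordered product, much as in Billey's formula for Schubert classes~\cite{Bil99}.

\subsection{The characterization and its special cases}

We now let $Y$ vary. The induction in the following proof is the one used in~\cite{GKV97}, with Lemmas~\ref{nec} and~\ref{top} taking the place of the residue computations.

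\begin{theorem}\label{hecke}
Assume (H1) and (H2), and let $\la_0$ be any point in the closure of $C$. The element~\eqref{Ala} belongs to $\cH[\la_0]$ if and only if, for every divisor $Y$ and every $W_Y$-orbit $o\subset\Pi$, the matrix
\be\label{cond}
\sum_{\la\in o}c_\la\Psi(\la)
\ee
is regular along $Y$. Here $\Psi$ is given by~\eqref{Be}--\eqref{Psi}.
\end{theorem}
\begin{proof}
Necessity follows from Lemma~\ref{nec}, with $g=1$ on $o$ and $g=0$ elsewhere.

To prove sufficiency, choose for each $\la\in\Pi$ a shortest $w$ with $w\la_0=\la$, and a reduced word $w=s_{i_1}\cdots s_{i_k}$. Expanding the product, we obtain
\be
A_\la\equiv D_{i_1}\cdots D_{i_k}[\la_0]=F_\la[\la]+\cdots,\qquad F_\la=\prod_{a=1}^k{}^{s_{i_1}\cdots s_{i_{a-1}}}f_{i_a},
\ee
where the omitted terms involve points of length less than $k=\len(\la)$. No wall separating $C$ from $wC$ contains $\la$, since reflection in such a wall would shorten $w$ without changing $w\la_0$. Thus the gallery of the word crosses exactly the walls that strictly separate $C$ from $\la$, each of them once. By~\eqref{dm} and~\eqref{delta} we conclude that $\ord_Y(F_\la)=\delta(\la)$ for every divisor $Y$.

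Now let $A\ne0$ satisfy the conditions, and let $\la$ have maximal length in its support. By Lemma~\ref{top}, the quotient $c_\la/F_\la$ has no pole along any divisor, so it lies in $R$. Hence $(c_\la/F_\la)A_\la\in\cH[\la_0]$, and by necessity $A-(c_\la/F_\la)A_\la$ again satisfies the conditions. The subtraction removes $\la$ from the support, and otherwise affects only points of smaller length. The theorem follows by induction on the maximal length and on the number of points at which it is attained.
\end{proof}

Let us spell out~\eqref{cond} for the divisors at which zeros and poles do not collide. If $L$ is empty, the orbits are single points and $\Psi(\la)$ is diagonal. The condition then reads
\be\label{van}
\ord_Y(c_\la)\ge\delta(\la),\qquad \la\in\Pi.
\ee
If there are poles but no zeros, we are led back to moments. For an orbit $r\subset\Pi$ of the translation subgroup of $W_Y$, we write $\bar r=\rho_\ell r$, $\ell\in L$, and
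\be
M_{r,p}\equiv u^p\sum_{\la\in r}h(\la)^pc_\la.
\ee

\begin{corollary}\label{momcor}
At any divisor with $L\ne\emptyset$ and $d_m^\pm=0$ for all $m\notin L$, the condition in Theorem~\ref{hecke} may be replaced by regularity of $uM_{r,p}$ and $M_{r,p}+M_{\bar r,p}$ for all $r$ and all $p\ge0$.
\end{corollary}
\begin{proof}
The scalars $B_m^\pm=\exp(\mp uy/2)$ form an admissible family, which yields $\Psi(\la)=\exp((h(\la)-1/2)uy)$. Put $S_r=\sum_pM_{r,p}y^p/p!$. Lemma~\ref{nec}, with $g$ the indicator function of $r\cup\bar r$, shows that $S_r+S_{\bar r}$ is regular. When $r\ne\bar r$ we can also take $g=u$ on $r$, $g=-u$ on $\bar r$ and $g=0$ elsewhere, so $u(S_r-S_{\bar r})$ is regular too. Hence the moment conditions are necessary.

For sufficiency we need only derive the conclusion of Lemma~\ref{top}. Let $\la$ have maximal length in the support, and let $n$ be the number of polar walls strictly separating it from $C$. Then $\delta(\la)=-n$. Let $r$ be the orbit containing $\la$. It consists of the points of $W_Y\la$ in the cells with the parity of $n$, while $\bar r$ consists of those in the remaining cells. By Lemma~\ref{cells} (with the numbering reversed if $h(\la)<1/2$), each of $r$ and $\bar r$ contains at most $n$ points of the support other than $\la$. As $h$ is injective on $r$ and on $\bar r$, Lemma~\ref{interp} shows that $u^nc_\la$ is regular. (For $r=\bar r$ we take all $b_j$ equal to zero.)
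\end{proof}

For generic couplings and any shift, every divisor is covered by~\eqref{van} or by the corollary. If the shift is not torsion, $L$ has at most one element $\ell$. The corollary then says that the poles are simple and that $c_\la+c_{\rho_\ell\la}$ is regular. Together with~\eqref{van}, these are the conditions of~\cite{GKV97}.

We close with an example in which the moment conditions are too weak. Take $\E=\R$, $H_m=\{m\}$, $\la_0=1/2$ and $X=\Omega=\Cs$, with $\rho_m$ acting by $x\mapsto q^m/x$. For the choice~\eqref{DL} with a single coupling $t$, the integers $d_m^\pm$ are the orders of
\be
\frac{1-t(q^mx^{-2})^{\pm1}}{1-(q^mx^{-2})^{\pm1}}.
\ee
Let $q^2\ne1$ and $t=1/q$, and let $Y$ be the point $x=q$. Then $2\in L$, $d_1^-=d_3^+=1$ and $d_1^+=d_3^-=0$, so that
\be
\Psi_{7/2}=\begin{pmatrix}1&0\\0&u\end{pmatrix}
\begin{pmatrix}1&2uy\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\0&-1/u\end{pmatrix}
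=\begin{pmatrix}1&-2y\\0&-1\end{pmatrix}.
\ee
By Theorem~\ref{hecke}, an element $a+b\rho_2$ of $\cH$ has no poles at $Y$ at all. The moment conditions would allow $a$ and $b$ to have simple poles with opposite residues.

\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\addcontentsline{toc}{section}{Appendix A. Proof of Lemma 4.3}
\section*{Appendix A. Proof of Lemma~\ref{top}}

Reversing the numbering of the walls if necessary, we may assume $h(\la)\ge1/2$. Let $n$ be as in Lemma~\ref{cells}, and put $j=1$ for $n$ even and $j=2$ for $n$ odd. For a matrix $M$ with polynomial entries in $y$, let $\pi(M)$ be the coefficient of $y^n$ in its $(1,j)$ entry. We shall prove
\be\label{pi1}
\pi(\Psi(\la))=\pm2^nu^{-\delta(\la)},
\ee
\be\label{pi2}
\pi(\Psi(\la'))=0,\qquad \la'\in W_Y\la,\quad \la'\ne\la,\quad c_{\la'}\ne0.
\ee
The lemma then follows upon applying $\pi$ to the regular matrix $\sum c_{\la'}\Psi(\la')$.

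We begin with~\eqref{pi1}. Suppose that $h(\la)=m$ is an integer. Then $H_m$ is either a non-polar wall in cell $n$, or the polar wall bounding that cell from above. In both cases~\eqref{Be}--\eqref{Bp} show that $B_m^-$ fixes the $j$-th basis vector. Whether or not $h(\la)$ is an integer, the $j$-th column of $\Psi(\la)$ is therefore that of
\be
\prod_{1/2<m<h(\la)}G_m,
\ee
with the factors in order of increasing $m$. Exactly $n$ factors depend on $y$. They are alternately $1+2uy\,e_{12}$ and $1+2uy\,e_{21}$, starting with the former. The other factors are
\be
\diag(u^{-d_m^+},u^{d_m^-})\ \text{ in even cells},\qquad
\diag((-u)^{d_m^-},(-u)^{-d_m^+})\ \text{ in odd cells}.
\ee
To obtain $y^n$ we must take the off-diagonal entry of each polar factor, which contributes $2u=2u^{-d_m^+}$. Starting from the first row, we then pick up the first diagonal entry in even cells and the second in odd cells, and we end in column $j$. Each non-polar factor thus contributes $\pm u^{-d_m^+}$, and~\eqref{pi1} results.

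Turning to~\eqref{pi2}, we note that Lemma~\ref{cells} applies to $\la'$. In particular, $n\ge1$. It suffices to show that the first row of $\Psi(\la')$ has degree less than $n$ in $y$.

If $h(\la')\ge1/2$, then $\Psi(\la')$ is a product with one factor $G_m$ or $B_m^-$ for each $m$ with $1/2<m\le h(\la')$. Since $\la'$ lies in no cell numbered $n$ or higher, at most $n-1$ of these $m$ belong to $L$. The polar factors have degree one in $y$ and the others have degree zero, so we are done.

If $h(\la')<1/2$, then $\Psi(\la')$ is a product with one factor $G_m^{-1}$ or $B_m^+$ for each $m$ with $h(\la')\le m<1/2$, in order of decreasing $m$. Since $\la'$ lies in no cell numbered $-n-1$ or lower, at most $n$ of these $m$ belong to $L$. The first polar factor, if there is one, belongs to the wall between cells $-1$ and $0$. By~\eqref{Bp} it differs from the identity by a multiple of $e_{21}$. As it is preceded by diagonal matrices only, it has no effect on the first row of the product. This row therefore has degree at most $n-1$, which completes the proof. \hfill$\Box$

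\end{document}
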